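\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Steep lines]{A tight bound for piercing the chessboard with steep lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that $n-1$ lines are needed to pierce all cells of the $n \times n$ chessboard.
We solve the problem for lines of absolute slope at least one:
any $m \leq n$ such lines miss at least $(n-m)^2$ cells, and this is tight.
The proof uses a version of Bang's lemma in which positivity replaces symmetry.
We give three applications. The conjecture for arbitrary slopes remains open.
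\end{abstract}

\maketitle

\section{Introduction}

The $n \times n$ chessboard consists of the unit squares centered at the points of $[n]^2$.
A line pierces a cell if it meets its interior, and otherwise it misses the cell.
{\em How many lines does it take to pierce all cells?}
Denote the answer by $p_n$.
The question was studied by B\'ar\'any and Frankl~\cite{BF};
for its earlier history, see~\cite{Alk}.

One line per column gives $p_n \leq n$.
A line pierces at most $2n-1$ cells, so $p_n > n/2$.
Ambrus, B\'ar\'any, Frankl and Varga~\cite{ABFV} proved that
\[ 0.7 n \leq p_n \leq n-1 \]
for large $n$, and conjectured that the upper bound is the truth.
Their lower bound comes from linear programming,
and its constant was recently improved by Mati\'c and Radoi\v{c}i\'c~\cite{MR}.
Alkauskas obtained the conjectured value under a restriction on the slopes.

\begin{theorem}[\cite{Alk}] \label{thm:alk}
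If lines with slopes in $(-\infty,-1] \cup (0,1]$ pierce all cells,
then there are at least $n-1$ of them.
\end{theorem}

We consider a different restriction.

\begin{definition}
A line is steep if it is vertical or its slope has absolute value at least one.
It is shallow if its slope has absolute value at most one.
\end{definition}

A family of steep lines may contain lines parallel to both diagonals,
so it can be efficient in every corner of the board.
We determine exactly how many cells such a family can pierce.

\begin{theorem*}
Let $0 \leq m \leq n$.
The maximum number of cells pierced by $m$ steep lines is $n^2-(n-m)^2$.
In particular, the minimum number of steep lines that pierce all cells is $n$.
\end{theorem*}

By symmetry, the same holds for shallow lines.
To our knowledge, the best earlier lower bounds in these cases were the general ones from~\cite{ABFV,MR}.
The hypothesis cannot be relaxed even for a single line (Section~\ref{sec:tight}).
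We do not settle the conjecture for arbitrary lines,
and we do not improve the general lower bound on $p_n$.

The link to convex geometry is known~\cite{ABFV}:
the centers of the cells pierced by a line lie in a plank.
Bang's lemma~\cite{Bang,Ball} produces a point outside a given family of planks
by adding up vectors, one for each plank.
But we need the center of a cell, and rounding Bang's point may move it back into a plank.
{\em Can we avoid rounding?}
We can, by using only the lattice vectors $(1,1)$ and $(1,-1)$.
The price is that the symmetry on which Bang's proof relies is lost.
For steep lines, monotonicity takes its place.

The monotone iteration is the one behind Tarski's fixed point theorem~\cite{Tarski}.
Related positivity assumptions appear in the slicing of the cube by hyperplanes with
non-negative coefficients~\cite{AZ},
and in the work of Akopyan, Karasev and Petrov on almost parallel planks~\cite{AKP}.

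\subsection{Applications}
The first application concerns families that are not entirely steep.
The slopes split into four classes:
$[0,1]$, $[1,\infty]$, $[-\infty,-1]$ and $[-1,0]$.
Our result and Theorem~\ref{thm:alk} together deal with every pair of classes.

\begin{corollary} \label{cor:slopes}
Assume that $m$ lines pierce all cells.
\begin{enumerate}
\item If their slopes lie in two of the four classes, then $m \geq n-1$.
This holds, in particular, if there are at most two distinct slopes.
\item If all but $k$ of them are steep, then
$m \geq n + k - \sqrt{(2n-1)k}$.
So $m \geq (1-o(1))n$ when $k = o(n)$.
\end{enumerate}
\end{corollary}

The second application is in higher dimensions,
where the cells are the unit cubes centered at the points of $[n]^d$.

\begin{corollary} \label{cor:dim}
Any $m \leq n$ hyperplanes whose normals $a$ satisfy
$|a_1| \geq |a_2| + \cdots + |a_d|$ miss at least $(n-m)^d$ cells.
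\end{corollary}

The third application is to Bang's affine plank conjecture.
The relative width of a plank with respect to a convex body $K \subset \R^d$
is its width divided by the width of $K$ in the same direction.
The conjecture states that the relative widths in a covering of $K$ sum to at least one.
Ball proved it for centrally symmetric bodies~\cite{Ball};
for general bodies, see~\cite{BY}.
We verify it for every body when the directions of the planks support it at a common point.

\begin{corollary} \label{cor:affine}
Let $K \subset \R^d$ be a convex body.
Consider planks with normals $a_1,\ldots,a_m$ and total relative width $\rho < 1$.
Assume that there is $q \in K$ at which every function $\langle a_i, \cdot \rangle$
attains either its minimum or its maximum over $K$.
Then the uncovered part of $K$ has volume at least $(1-\rho)^d \vol(K)$.
\end{corollary}

\section{Finding the missed cells}

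We build an injection from a board of side $n-m$ into the set of missed cells.
We first move an arbitrary point out of all planks,
and then check that it stays on the board.

\subsection{Passing the planks}
Bang's lemma requires the matrix $(\langle a_i,u_j\rangle)$ below to be symmetric,
up to a positive scaling of its rows.
We ask instead that its entries be non-negative.

\begin{lemma} \label{lem:main}
Let $a_1,\ldots,a_m,u_1,\ldots,u_m \in \R^d$ satisfy
\begin{equation} \label{eq:pos}
\langle a_i,u_j\rangle \geq 0 \qquad \text{for all } i,j \in [m].
\end{equation}
For $c_1,\ldots,c_m \in \R$, let
\[ P_i = \{ z \in \R^d : 0 < \langle a_i,z\rangle - c_i \leq \langle a_i,u_i\rangle \}. \]
Then one can assign a set $I(y) \subseteq [m]$ to every $y \in \R^d$ so that the map
\[ h(y) = y + \sum_{i \in I(y)} u_i \]
has the following properties:
\begin{enumerate}
\item For every $y$, the point $h(y)$ is outside $P_1 \cup \cdots \cup P_m$.
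\item The map $h$ is injective.
\item For every $I \subseteq [m]$, the set $\{y : I(y) = I\}$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_i(z) = \langle a_i,z\rangle - c_i$.
Start with $z = y$ and $I = \emptyset$.
While there is $i \notin I$ with $f_i(z) > 0$,
take the smallest such $i$, add it to $I$, and replace $z$ by $z+u_i$.
The process stops after at most $m$ steps.
Let $I(y)$ be the final set, so that the final point is $h(y)$.

If $i \notin I(y)$, the stopping rule gives
\begin{equation} \label{eq:before}
f_i(h(y)) \leq 0 .
\end{equation}
If $i \in I(y)$, then $f_i(z)>0$ just before $i$ was added.
Hence $f_i(z) > \langle a_i,u_i\rangle$ just after it was added.
By~\eqref{eq:pos}, no later step decreases $f_i(z)$. Therefore,
\begin{equation} \label{eq:after}
f_i(h(y)) > \langle a_i,u_i\rangle \geq 0 .
\end{equation}
In both cases $h(y) \notin P_i$.

By~\eqref{eq:before} and~\eqref{eq:after},
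\[ I(y) = \{ i \in [m] : f_i(h(y)) > 0 \}. \]
So $h(y)$ determines $I(y)$, and thus also $y$.
Finally, the run of the process is determined by finitely many linear inequalities in $y$,
which proves the third item.
\end{proof}

\subsection{Staying on the board}
We apply the lemma with sign vectors, in any dimension.

\begin{lemma} \label{lem:cells}
Let $m \leq n$, and let $H_i = \{z \in \R^d : \langle a_i,z\rangle = b_i\}$ for $i \in [m]$ be hyperplanes.
Assume that there are $u_1,\ldots,u_m \in \{\pm 1\}^d$ that satisfy~\eqref{eq:pos}
and $\langle a_i,u_i\rangle = \|a_i\|_1$ for all $i$.
Then at least $(n-m)^d$ cells are missed by all of $H_1,\ldots,H_m$.
\end{lemma}

\begin{proof}
On the interior of the cell centered at $x$,
the values of $\langle a_i,\cdot\rangle$ form the open interval
with center $\langle a_i,x\rangle$ and length $\|a_i\|_1$.
So $H_i$ pierces this cell exactly when
\begin{equation} \label{eq:pierce}
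|\langle a_i,x\rangle - b_i| < \tfrac{1}{2}\|a_i\|_1 .
\end{equation}
Apply Lemma~\ref{lem:main} with $c_i = b_i - \tfrac12 \|a_i\|_1$.
The center of every cell pierced by $H_i$ then belongs to $P_i$.

For $t \in [d]$, let $r_t$ be the number of indices $i$ with $u_{it} = -1$. Let
\[ Y = \{ y \in \mathbb{Z}^d : r_t + 1 \leq y_t \leq r_t + n - m \text{ for all } t \in [d] \}. \]
For $y \in Y$, the point $h(y)$ has integer coordinates, and
\[ 1 \leq y_t - r_t \leq h(y)_t \leq y_t + (m - r_t) \leq n . \]
It is therefore the center of a cell.
This cell is missed, because $h(y)$ is outside all $P_i$.
Since $h$ is injective, we obtain $|Y| = (n-m)^d$ missed cells.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Negating equations if needed, assume that $a_{i1} > 0$ for all $i$.
Let $u_{it} = 1$ if $a_{it} \geq 0$, and $u_{it} = -1$ otherwise.
Then $\langle a_i,u_i\rangle = \|a_i\|_1$.
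All vectors $u_j$ have first coordinate $1$, so
\[ \langle a_i,u_j\rangle \geq a_{i1} - \sum_{t=2}^d |a_{it}| \geq 0 . \]
Lemma~\ref{lem:cells} applies.
\end{proof}

A line with normal $a$ is steep exactly when $|a_1| \geq |a_2|$.
The case $d=2$ thus shows that $m$ steep lines miss at least $(n-m)^2$ cells.

\subsection{Tightness} \label{sec:tight}
To complete the proof of the main theorem, consider the $m$ lines
\[ z_2 - z_1 = 2j - m - \tfrac12 , \qquad j \in [m]. \]
They have slope one.
By~\eqref{eq:pierce}, they pierce exactly the cells whose centers satisfy
$1-m \leq x_2 - x_1 \leq m$.
For $|D|<n$, the diagonal $x_2-x_1 = D$ contains $n-|D|$ cells.
The number of missed cells is therefore
\[ \sum_{D=m+1}^{n-1} (n-D) + \sum_{D=m}^{n-1} (n-D) = (n-m)^2 . \]

We also recall the construction behind the bound $p_n \leq n-1$ from~\cite{ABFV}.
Let $n \geq 3$.
The $n-2$ shallow lines $z_1 + 2z_2 = 3j+3$, for $j \in [n-2]$,
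pierce all cells with $5 \leq x_1+2x_2 \leq 3n-2$.
The remaining centers are $(1,1)$, $(2,1)$, $(n-1,n)$ and $(n,n)$.
These four cells are pierced by the line through $(\tfrac32,1)$ and $(n-\tfrac12,n)$,
whose slope is $\frac{n-1}{n-2}$.
After exchanging the coordinates, we have $n-1$ lines that pierce the board,
and only one of them is not steep.

\section{Mixing slopes}

\begin{proof}[Proof of Corollary~\ref{cor:slopes}]
For the first item, assume towards a contradiction that $m \leq n-2$.
There are six pairs of classes.

In two of the pairs, all lines are steep or all lines are shallow.
These are excluded by the main theorem.

In two other pairs, all slopes have the same sign.
After a reflection of the board, all normals can be chosen with non-negative coordinates.
Lemma~\ref{lem:cells} with $u_i = (1,1)$ for all $i$ gives a missed cell.

The last two pairs are mirror images of each other,
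so we may assume that the slopes lie in $[-\infty,-1] \cup [0,1]$.
A sufficiently small rotation of a line keeps all of its cells pierced.
We may thus move the vertical lines into $(-\infty,-1]$
and the horizontal lines into $(0,1]$.
This contradicts Theorem~\ref{thm:alk}.

For the second item, we may assume that $m-k \leq n$.
The $m-k$ steep lines miss at least $(n-m+k)^2$ cells.
Each of the other $k$ lines pierces at most $2n-1$ cells. Hence
\[ (n-m+k)^2 \leq (2n-1)k . \qedhere \]
\end{proof}

\section{Relative widths}

Away from the lattice, the same injection gives a bound on volume.

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Negating normals if needed, assume that every $\langle a_i,\cdot\rangle$ is minimized over $K$ at $q$.
Let $p_i \in K$ be a point where it is maximized.
Write the $i$-th plank as $\{z : 0 \leq \langle a_i,z\rangle - c_i \leq w_i\}$.
Its relative width is
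\[ \rho_i = \frac{w_i}{\langle a_i,p_i-q\rangle} . \]
Let $u_i = \rho_i(p_i-q)$.
Then $\langle a_i,u_i\rangle = w_i$.
Condition~\eqref{eq:pos} holds because $p_j \in K$ and $q$ minimizes $\langle a_i,\cdot\rangle$ over $K$.
Let $h$ be the map from Lemma~\ref{lem:main}, and let $Y = (1-\rho)K + \rho q$.

For $y = (1-\rho)x + \rho q$ with $x \in K$,
\[ h(y) = (1-\rho)x + \sum_{i \in I(y)} \rho_i p_i + \sum_{i \notin I(y)} \rho_i q . \]
This is a convex combination of points of $K$, so $h(Y) \subseteq K$.
The map $h$ is injective, and it is a translation on each part of a finite Borel partition.
Therefore,
\[ \vol(h(Y)) = \vol(Y) = (1-\rho)^d \vol(K) . \]
The set $h(Y)$ avoids every $P_i$,
and $P_i$ differs from the $i$-th plank by a set of measure zero.
\end{proof}

\end{document}
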